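\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\bf A Leonard theorem and a common algebraic underpinning for bispectral rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
Finite families of biorthogonal rational functions that obey three-term generalized eigenvalue problems in both the degree and the variable are considered. Under an explicit nondegeneracy condition, and for sizes above an absolute constant, every such family is shown to come from a Leonard trio, to realize relations that extend those of the meta-Hahn algebra, and to live on biquadratic grids. When the two grid curves are irreducible, the family is either polynomial or given by the very-well-poised series of Spiridonov and Zhedanov, in elliptic, trigonometric or rational form. This extends Leonard's theorem to rational functions. The algebraic relations hold for trios of every size from four on. A lower bound on the size is shown to be necessary for the classification.
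\end{abstract}
\hrule

\section{Introduction}

This paper proves that the algebraic structure found by Vinet and Zhedanov \cite{VZ} behind the rational functions of Hahn type is forced by bispectrality, and it addresses the question of which rational functions are bispectral.

For orthogonal polynomials the picture is complete. By Leonard's theorem \cite{Leo}, a finite family with a three-term recurrence relation and a three-term difference equation consists of $q$-Racah polynomials or of a limit of them. The two operators form a Leonard pair \cite{Ter} and satisfy the Askey--Wilson relations \cite{TV}.

For biorthogonal rational functions, eigenvalue problems give way to generalized eigenvalue problems (GEVPs) \cite{IM,Zh}. The known bispectral examples culminate in Wilson's functions \cite{Wi} and in their elliptic extension by Spiridonov and Zhedanov \cite{SZ}, built on the series of Frenkel and Turaev \cite{FT}. The elliptic family has since been expected to play the role of the $q$-Racah polynomials. Elliptic grids have been derived from other requirements \cite{SZ2,Ra,Ma}, but to our knowledge no analog of Leonard's theorem has been proved.

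On the algebraic side, the meta-Hahn algebra of \cite{VZ} has been followed by algebras for the $q$-Hahn, Racah and Wilson functions \cite{qH,Rac,CTVZ}, each constructed for a given family; see also \cite{TVZ,LV}. The tridiagonal actions attached to the elliptic family come from the Sklyanin algebra \cite{Ro}. Cramp\'e et al.\ \cite{Trio} abstracted the common pattern into the notion of a Leonard trio. They classified the trios built from two Leonard pairs of $q$-Racah type and left the general problem open. We shall not even assume that a trio is given.

\begin{defi}\label{bis}
Let $N\geq3$, and let $\Lambda=\mathrm{diag}(\lambda_0,\dots,\lambda_N)$ and $\Lambda^*=\mathrm{diag}(\mu_0,\dots,\mu_N)$ each have distinct complex entries. An invertible matrix $U=(U_{nx})$ is bispectral if
\begin{equation}\label{gevp}
AU=BU\Lambda,\qquad UC=\Lambda^*UD
\end{equation}
for tridiagonal matrices $A,B,C,D$, where $B,D$ are invertible and no entry next to the diagonal of $A-\lambda_xB$ or $C-\mu_nD$ vanishes.
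\end{defi}

Put $L=\Lambda$ and $M=U^{-1}\Lambda^*U$. Following \cite{Trio}, $(L,M,Z)$ is a \emph{Leonard trio} if $Z$ and $MZ$ are tridiagonal, and $UZU^{-1}$ and $UZLU^{-1}$ are tridiagonal as well. For invertible $Z$ this means that \eqref{gevp} holds with $BU=UD$ and $D=Z$. Our first result attaches an algebra to every such trio.

\begin{theo}\label{alg}
Let $U$ be bispectral and let $(L,M,Z)$ be a Leonard trio with $Z$ invertible. Then there are relations
\begin{equation}\label{meta}
\sum_{i,j,k=0}^1c^{(r)}_{ijk}\,L^iM^jZL^k=a_r+b_rL,\qquad
\sum_{i,j,k=0}^1\tilde c^{(r)}_{ijk}\,M^iZL^jM^k=\tilde a_r+\tilde b_rM\qquad(r=1,2),
\end{equation}
with $c^{(1)},c^{(2)}$ linearly independent and $\tilde c^{(1)},\tilde c^{(2)}$ linearly independent.
\end{theo}

The relations of the meta-Hahn algebra are a special case of \eqref{meta}; see Remark \ref{hahn}. Now let $[y]$ stand for $\theta_1(\eta y)$, $\sin\eta y$ or $y$, where $\theta_1$ is Jacobi's odd theta function. Let $[y]_k=[y][y+1]\cdots[y+k-1]$, with several arguments denoting a product. The functions of \cite{SZ} are
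\begin{equation}\label{series}
U_{nx}=\sum_{k=0}^{\min(n,x)}\frac{[d+2k]}{[d]}\,
\frac{[d,\,-x,\,x+u,\,-n,\,n+v,\,d+N+1,\,e_1,\,e_2]_k}{[1,\,1+d+x,\,1+d-x-u,\,1+d+n,\,1+d-n-v,\,-N,\,1+d-e_1,\,1+d-e_2]_k},
\end{equation}
where $e_1+e_2=2d+1-u-v-N$. Removable singularities are read as limits, and for the last two brackets the factors containing $e_1,e_2$ may be absent (the limit $e_1\to\infty$).

Our main result requires $U$ to be \emph{normal} (Definition \ref{normal}). This asks that the entries of $U$ and $U^{-1}$ and certain Gram determinants be nonzero. It holds for the generic series \eqref{series}, and it allows the poles of the rational functions to be repeated or infinite.

\begin{theo}\label{main}
There is an absolute constant $N_0$ with the following property. Let $U$ be a normal bispectral matrix with $N\geq N_0$. After possibly exchanging its first two rows, its last two rows, its first two columns and its last two columns, the following hold.
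\begin{enumerate}
\item There is an invertible $Z$ such that $(L,M,Z)$ is a Leonard trio. Hence \eqref{meta} holds.
\item The pairs $(\lambda_x,\lambda_{x+1})$ lie on a symmetric curve $\cC$ of bidegree $(2,2)$ without horizontal or vertical components. The pairs $(\mu_n,\mu_{n+1})$ lie on another such curve $\cC^*$.
\item If both curves are irreducible, then either M\"obius transforms of $L$ and $M$ form a Leonard pair, or $U$ is given by \eqref{series} up to a rescaling of its rows and columns. If one of the curves is smooth, $U$ is given by \eqref{series} with the elliptic bracket.
\end{enumerate}
\end{theo}

If $\cC$ is reducible, it consists of the graphs of two M\"obius maps. In a suitable coordinate the $\lambda_x$ with $x$ even, and those with $x$ odd, then form arithmetic or geometric progressions. The proof does not give a value for $N_0$.

The paper is organized as follows. Section 2 collects the basic properties of bispectral matrices. Section 3 proves Theorem \ref{alg} and gives a cross-ratio criterion for the existence of $Z$. The grids are found in Section 4 and $Z$ is constructed in Section 5. The special functions are identified in Section 6, and Section 7 offers an outlook. Appendix A computes the series. Appendix B shows that it is generically normal and that other normal solutions exist for $N=3,4,5$.

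\section{Bispectral matrices}

\subsection{Rational functions and their poles}

Write $S(t)=A-tB$ and $T(s)=C-sD$. Definition \ref{bis} is preserved by M\"obius transformations of either spectrum, by rescaling or reversing the rows or columns of $U$, and by transposition. Statements obtained by transposition will be called dual. Define the \emph{poles} by
\[
S_{n-1,n}(\alpha_n)=S_{n+1,n}(\alpha'_n)=0,\qquad T_{x,x-1}(\beta_x)=T_{x,x+1}(\beta'_x)=0 .
\]
We take them finite and normalize $U_{0x}=U_{n0}=1$. Put $V=U^{-T}$, $G=(UD)^{-T}$ and $Y=(BU)^{-T}$. Then \eqref{gevp} gives
\begin{equation}\label{GY}
\sum_yT_{xy}(s)G_{ny}=(\mu_n-s)V_{nx},\qquad \sum_mY_{mx}S_{mn}(t)=(\lambda_x-t)V_{nx}.
\end{equation}
Thus $U$ and $G$ provide the left and right null vectors of $T(\mu_n)$, while $Y$ and $U$ provide those of $S(\lambda_x)$. A tridiagonal matrix with zero row and column sums is symmetric, whence
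\begin{equation}\label{sym}
\begin{aligned}
G_{nx}U_{n,x-1}T_{x-1,x}(\mu_n)&=G_{n,x-1}U_{nx}T_{x,x-1}(\mu_n),\\
Y_{nx}U_{n-1,x}S_{n,n-1}(\lambda_x)&=Y_{n-1,x}U_{nx}S_{n-1,n}(\lambda_x).
\end{aligned}
\end{equation}
Let $w_x=V_{0x}$. Solving the recurrences, we find that $w_x\neq0$ and, for $n<N$,
\begin{gather}
U_{nx}=R_n(\lambda_x),\qquad V_{nx}=w_xR'_n(\lambda_x),\qquad Y_{nx}=w_xh_n(\lambda_x),\label{rat}\\
R_n=\frac{P_n(t)}{\prod_{i=1}^n(t-\alpha_i)},\qquad R'_n=\frac{P'_n(t)}{\prod_{i=1}^n(t-\alpha'_i)},\qquad h_n=\mathrm{const}\,\frac{(t-\alpha'_0)P_n(t)}{\prod_{i=0}^{n-1}(t-\alpha'_i)},\nonumber
\end{gather}
where $P_n,P'_n$ are polynomials of degree at most $n$. (Primes on these functions are not derivatives.) Indeed, $S$ is diagonally similar to its transpose, which gives $Y_{nx}/Y_{0x}$. By \eqref{GY}, both $V_{nx}$ and $\lambda_xV_{nx}$ are combinations of $Y_{n-1,x},Y_{nx},Y_{n+1,x}$. This gives the form of $V_{nx}$, and in particular $w_x\propto Y_{0x}/(\lambda_x-\alpha'_0)$.

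Dually, $U_{nx}=R^*_x(\mu_n)$, where $R^*_x$ has denominator $\prod_{i=1}^x(s-\beta_i)$. Since $U$ is invertible, $R_0,\dots,R_n$ span all fractions with the denominator of $R_n$ and numerator of degree at most $n$. Likewise for the other families.

\subsection{Normality}

\begin{defi}\label{normal}
A bispectral matrix is normal if $U$ and $V$ have no zero entry and the following condition and its dual hold. For every factor $\Omega$ of $\prod_{i=1}^{N-1}(t-\alpha_i)(t-\alpha'_i)$ of even degree $2k$, the form
$\langle p,q\rangle=\sum_xw_x\,p(\lambda_x)q(\lambda_x)/\Omega(\lambda_x)$
is nondegenerate on the polynomials of degree at most $k$.
\end{defi}

The condition on the forms is M\"obius invariant. It is automatic when the grid is real, the weights are positive, and the poles are real and outside an interval containing the grid.

\begin{prop}\label{exact}
Normality is preserved by reversing the rows or the columns. If $U$ is normal and $n<N$, then $P_n$ does not vanish at $\alpha_1,\dots,\alpha_n,\alpha'_1,\dots,\alpha'_{n-1}$. The same holds for $P'_n$ with $\alpha$ and $\alpha'$ exchanged.
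\end{prop}
Proof. Let $\chi_x=\prod_{y\neq x}(\lambda_x-\lambda_y)$. Biorthogonality gives
\begin{equation}\label{last}
V_{Nx}\propto\chi_x^{-1}\prod_{i=1}^{N-1}(\lambda_x-\alpha_i),\qquad w_xU_{Nx}\propto\chi_x^{-1}\prod_{i=1}^{N-1}(\lambda_x-\alpha'_i).
\end{equation}
Expand the Gram determinant of a weight $\rho_x$ in degree $k$ over the subsets of $k+1$ grid points, and pass to complements. It is then seen to be a nonzero multiple of the Gram determinant of $1/(\rho_x\chi_x^2)$ in degree $N-1-k$. For $\rho=w/\Omega$, \eqref{last} shows that the new weight is $U_{Nx}V_{Nx}$ divided by the factor complementary to $\Omega$. This proves the first claim.

Next, $P_n$ is orthogonal to the polynomials of degree less than $n$ for the weight $w/\prod_{i\le n}(t-\alpha_i)\prod_{i<n}(t-\alpha'_i)$. If it shared a factor with this denominator, the quotient would lie in the radical of a form of Definition \ref{normal} with $k=n-1$. The argument for $P'_n$ is the same. \eop

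\subsection{Relations between columns}

A \emph{relation} is a family of polynomials $\sigma_x(s)=p_x-sr_x$ such that $\sum_x\sigma_x(\mu_n)U_{nx}=0$ for all $n$. This means $p=Mr$, so the columns of $T$ form a basis of the relations. The relations $\sigma'_x=p'_x-sr'_x$ of $V$ are characterized by $p'=M^Tr'$. Therefore
\begin{equation}\label{pair}
\sum_x(p_xr'_x-r_xp'_x)=0 .
\end{equation}

\begin{prop}\label{rel}
Let $U$ be normal. Let $\sigma\neq0$ be a relation, and let $k$ and $l$ be the least and greatest elements of its support.
\begin{itemize}
\item[(a)] If $l<N$, then $\sigma_{l-1}\neq0$ and $\sigma_l(\beta_l)=0$. If $k>0$, then $\sigma_{k+1}\neq0$ and $\sigma_k(\beta'_k)=0$.
\item[(b)] For $2\le x\le N-2$ there is exactly one relation supported in $\{x-1,x,x+1\}$, up to a factor, and it has three nonzero terms. For $3\le x\le N-3$ its middle term vanishes neither at $\beta_x$ nor at $\beta'_x$.
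\item[(c)] If $N\geq5$ and $\sigma$ has at most three terms, its support consists of three consecutive indices, or is $\{0,1\}$, $\{0,2,3\}$ or the reverse of one of these.
\end{itemize}
The same holds for $V$ with $\beta$ and $\beta'$ exchanged.
\end{prop}
Proof. (a) We have $k<l$, since no entry of $U$ vanishes. If $l<N$, the numerator of $\sum\sigma_xR^*_x$ has degree at most $N$ and has $N+1$ zeros, so it vanishes. By Proposition \ref{exact} the poles of $R_x^*$ are exactly $\beta_1,\dots,\beta_x$, with multiplicity, and $\sigma_l$ can cancel only one pole. This gives the first claim. The second follows by reversal.

(b) For $U$, column $x$ of $T$ is such a relation. For $V$, the six vectors $(V_{ny})_n$, $(\mu_nV_{ny})_n$ with $|y-x|\le1$ lie by \eqref{GY} in the span of five columns of $G$, so a relation exists. A relation on $\{y,y+1\}$ with $1\le y\le N-2$ would, by (a), make the numerator of $R^*_{y+1}$ vanish at $\beta'_y$, contrary to Proposition \ref{exact}. With (a), this gives uniqueness and full support. If the middle term vanished at $\beta_x$, we could cancel it with the relation centred at $x-1$ and contradict (a). The case of $\beta'_x$ is symmetric.

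(c) By \eqref{rat} and a dimension count, the relations of $V$ supported in $\{0,1,2\}$ form a space of dimension at least two. None is supported in $\{1,2\}$, so $\sigma'_0$ can be any linear polynomial. Hence by \eqref{pair}, $\sigma_1=\sigma_2=0$ implies $\sigma_0=0$. The list follows from this, its reverse, (a) and (b). The arguments are symmetric in $U$ and $V$. \eop

By (a) and induction, a relation with $l<N$ is a combination of the columns $0,\dots,l-1$ of $T$. The support $\{0,2,3\}$ is what causes the exchanges in Theorem \ref{main}.

\subsection{The Newton expansion}

Put $\phi_k(t)=\prod_{i<k}(t-\lambda_i)/(t-\alpha_{i+1})$ and $\phi^*_k(s)=\prod_{i<k}(s-\mu_i)/(s-\beta_{i+1})$. Expanding $R_n$ in the $\phi_k$ gives a triangular factorization of $U$, and expanding $R^*_x$ in the $\phi_k^*$ gives another. By uniqueness,
\begin{equation}\label{newton}
R_n(t)=\sum_{k\le n}c_k\,\phi_k(t)\,\phi^*_k(\mu_n),\qquad c_k\neq0 .
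\end{equation}
Choose any $\beta_0\neq\mu_0$. For a linear polynomial $\sigma$ set
\[
\varepsilon_k(t,\sigma)=\frac{c_k\phi_k(t)\sigma(\mu_k)}{\mu_k-\beta_k}-\frac{c_{k-1}\phi_{k-1}(t)\sigma(\beta_{k-1})}{\mu_{k-1}-\beta_{k-1}}\qquad(k\geq1).
\]
Write $\sigma(s)$ as a combination of $s-\mu_k$ and $s-\beta_k$ in the $k$th term of \eqref{newton}. This yields
\begin{equation}\label{eps}
\sigma(\mu_n)R_n(t)=\sigma(\mu_0)\frac{\mu_n-\beta_0}{\mu_0-\beta_0}+\sum_{k=1}^{n}\varepsilon_k(t,\sigma)\,(\mu_n-\mu_{k-1})\phi^*_{k-1}(\mu_n).
\end{equation}
The system is triangular. So if $\sum_j\sigma_j(\mu_n)R_n(t_j)=0$ for $n\le K$, then $\sum_j\varepsilon_k(t_j,\sigma_j)=0$ for $1\le k\le K$. The same formulas apply to $V$.

\section{Leonard trios and their meta algebra}

\subsection{The relations}

We prove Theorem \ref{alg} by a dimension count. It is modelled on the one Nomura and Terwilliger \cite{NT} used for operators that are tridiagonal in both bases of a Leonard pair.

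Let $\mathcal W$ be the space of tridiagonal matrices $W$ such that $UZWU^{-1}$ is pentadiagonal. It contains $1$ and $L$. It also contains the eight matrices $L^iM^jZL^k$, because $ZW=(ZL^i)M^j(ZL^k)$ for them. We claim that $\dim\mathcal W\le8$.

Impose the eight conditions that the first column and the first two rows of $UZWU^{-1}$ vanish. Then $Ww=0$ and $g_0W=g_1W=0$, where $g_n$ is row $n$ of $UZ$. Both $g_n$ and $g_n\Lambda$ are combinations of the rows $n-1,n,n+1$ of $U$. Since $N\geq3$, it follows from \eqref{rat} that
\[
g_0(x)=\frac{\mathrm{const}}{\lambda_x-\alpha_1},\qquad \frac{g_1(x)}{g_0(x)}=\frac{\ell(\lambda_x)}{\lambda_x-\alpha_2},
\]
with $\ell$ linear. As $Z$ is invertible, $g_0$ has no zero entry and $\xi=g_1/g_0$ takes distinct values.

The matrix $\tilde W=\mathrm{diag}(g_0)\,W\,\mathrm{diag}(w)$ has zero row and column sums, so it is symmetric. The equation $\xi\tilde W=0$ then gives $\tilde W_{x,x+1}(\xi_{x+1}-\xi_x)=0$ by induction on $x$. Hence $W=0$, which proves the claim.

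The ten matrices above therefore satisfy two independent linear relations. The corresponding arrays $c^{(r)}$ are independent because $1$ and $L$ are. The other two relations follow on applying this to the trio $(M^T,L^T,Z^T)$ and transposing. \eop

\begin{rem}\label{hahn}\rm
Denote the generators of the meta-Hahn algebra \cite{VZ} by $\mathsf X,\mathsf Z,\mathsf V$, and take $L=\mathsf V$, $Z=\mathsf Z$, $MZ=\mathsf X$. Two of its defining relations,
\[
[\mathsf V,\mathsf Z]-2\mathsf X-\eta_1\mathsf Z=\eta_3,\qquad
[\mathsf X,\mathsf V]-\{\mathsf V,\mathsf Z\}-\eta_1\mathsf X+\eta_1\mathsf Z=\eta_0+\mathsf V,
\]
are of the first kind in \eqref{meta}. The third, $[\mathsf Z,\mathsf X]-\mathsf Z^2=\mathsf Z$, and the consequence
\[
\mathsf{XVZ}-\mathsf{ZVX}-\mathsf{ZVZ}-2\mathsf X^2-\eta_1\{\mathsf X,\mathsf Z\}+\eta_1\mathsf Z^2=\eta_0\mathsf Z+\eta_3\mathsf X
\]
are of the second kind, multiplied on the right by $Z$. The defining relations of the meta Racah and meta $q$-Racah algebras \cite{Rac,CTVZ} have these shapes too.
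\end{rem}

\begin{rem}\rm
Conversely, in any representation of \eqref{meta} with $L$ diagonal, the off-diagonal entries $(x,y)$ of $Z$ and $MZ$ vanish unless $\det_{r,j}\big(\sum_{i,k}c^{(r)}_{ijk}\lambda_x^i\lambda_y^k\big)=0$. This biquadratic equation is how the algebra enforces tridiagonality. It can be vacuous, as it is for a Leonard pair with $Z=1$.
\end{rem}

\subsection{A cross-ratio criterion}

\begin{prop}\label{crit}
Let $U$ and $V$ have no zero entry. Let $S,T$ be tridiagonal pencils satisfying \eqref{gevp}, with $B,D$ invertible and no entry next to the diagonal identically zero. Then no pole with index in $\{1,\dots,N-1\}$ lies in the corresponding spectrum. Moreover, the rows of $S$ and the columns of $T$ can be rescaled so that $BU=UD$ if and only if, for $1\le n,x\le N$,
\begin{equation}\label{F}
\frac{(\mu_n-\beta_x)(\mu_{n-1}-\beta'_{x-1})}{(\mu_{n-1}-\beta_x)(\mu_n-\beta'_{x-1})}
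=\frac{(\lambda_x-\alpha_n)(\lambda_{x-1}-\alpha'_{n-1})}{(\lambda_{x-1}-\alpha_n)(\lambda_x-\alpha'_{n-1})},
\end{equation}
with denominators cleared.
\end{prop}
Proof. Suppose $T_{x,x-1}(\mu_n)=0$ with $x<N$. Then $T(\mu_n)$ is block triangular, and its leading block is singular because the left null vector has no zero entry. The right null vector is unique, so $G_{ny}=0$ for $y\geq x$. By \eqref{GY} this gives $V_{nN}=0$, a contradiction. The other poles are treated symmetrically.

Put $a=G/U$ and $b=Y/U$ entrywise. We must decide whether $a=b$ after rescaling. By \eqref{sym}, the ratios $a_{nx}/a_{n,x-1}$ and $b_{nx}/b_{n-1,x}$ are ratios of entries of the pencils. In particular $a_{nx}\neq0$ for $0<x<N$, and $b_{nx}\neq0$ for $0<n<N$. Also by \eqref{sym}, the quotient of the two sides of \eqref{F} is the multiplicative mixed difference of $a/b$.

Hence \eqref{F} for $2\le n,x\le N-1$ says that we can arrange $a=b$ in the interior. The equations with $x=1$ and $2\le n\le N-1$ say that $a_{n0}/b_{n0}$ is constant for $0<n<N$. The constant is nonzero because $T_{01}$ has only one zero, and we rescale it to $1$. The other three sides are alike. Finally, \eqref{sym} computes $a$ and $b$ at a corner from the adjacent interior entry, and the four remaining equations \eqref{F} say that the results agree. Each step is an equivalence. \eop

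\section{The biquadratic grids}

Suppose that Theorem \ref{main} fails for a sequence of matrices with $N\to\infty$, and take their ultraproduct. We then work over an algebraically closed field $\KK$ of characteristic zero, with $N$ a nonstandard integer. By \L o\'s's theorem \cite{CK}, Sections 2 and 3 remain valid, and sums over all indices keep their meaning.

An index is \emph{standard} if it is an ordinary integer, and \emph{large} if it is standard and sufficiently large. \emph{Almost all} means all but an ordinary finite number. Varieties and rational functions over $\KK$ have ordinary finite degrees.

\subsection{The curve of three-term relations}

\begin{prop}\label{curve}
There is a reduced symmetric curve $\cC$ of bidegree $(2,2)$, without horizontal or vertical components, that contains $z_x=(\lambda_x,\lambda_{x+1})$ for almost all $x$. Let $E$ be its normalization, $t$ the first coordinate, $\iota$ the involution of $E$ that fixes $t$, and $\tau$ the exchange of coordinates followed by $\iota$. Then $\iota\tau\iota=\tau^{-1}$, and for almost all $x$
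\[
\tau z_x=z_{x+1},\qquad \iota z_x=(\lambda_x,\lambda_{x-1}).
\]
The points $z_x,\iota z_x$ with $x$ large are dense in $E$. There are linear polynomials $\sigma_{-1},\sigma_0,\sigma_1$, with coefficients rational on $E$ and $\sigma_{-j}=\sigma_j\circ\iota$, whose values at almost all $z_x$ give the relation centred at $x$. For all standard $n$,
\begin{equation}\label{three}
\sum_{j=-1}^1\sigma_j(z;\mu_n)\,R_n(t(\tau^jz))=0 .
\end{equation}
The same holds for $V$ and the $R'_n$, on the same curve.
\end{prop}
Proof. The relation centred at $x$ defines a point $(t_j,\sigma_j)_{j=1,2,3}$ of $(\PP^1)^3\times\PP^5$, with the $t_j$ equal to $\lambda_{x-1},\lambda_x,\lambda_{x+1}$. Take these points for all $2\le x\le N-2$, together with their permutations. Let $\Gamma$ be the union of the components of positive dimension of their Zariski closure. On each component the $t_j$ are distinct and nonconstant, the $\sigma_j$ are nonzero, and $\sum_j\sigma_j(\mu_n)R_n(t_j)=0$ for all standard $n$. Consider any irreducible curve in $\Gamma$ with these same properties.

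We first note that $\varepsilon_k(t_j,\sigma_j)$ and $\varepsilon_{k+1}(t_j,\sigma_j)$ cannot both vanish identically on the curve, for $k\geq2$. Otherwise specialize to $t_j=\lambda_k$, with $\sigma_j$ scaled to stay finite and nonzero. The vanishing of $\varepsilon_{k+1}$ gives $\sigma_j(\beta_k)=0$. By \eqref{eps}, $(s-\beta_k)R^*_k(s)$ then has only the poles $\beta_1,\dots,\beta_{k-2}$, contrary to Proposition \ref{exact}.

Next, the ratios $\phi_k(t_i)/\phi_k(t_j)$ have bounded degree for infinitely many standard $k$. To see this, view the equations $\sum_j\varepsilon_l(t_j,\sigma_j)=0$, $k\le l\le k+3$, as linear equations for the three unknowns $\phi_k(t_j)$. Their coefficients have bounded degree. If they have rank two for infinitely many $k$, we are done. If not, the preceding paragraph shows that for large $l$ the nontrivial equations involve all three unknowns and occur at intervals of at most two. Successive ones are proportional. The point $(\varepsilon_l(t_j,\sigma_j))_j$ of $\PP^2$ is then the same for all these $l$, and the claim again follows.

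The ratio $\phi_k(t_i)/\phi_k(t_j)$ vanishes wherever $t_i\in\{\lambda_0,\dots,\lambda_{k-1}\}$ and $t_j$ is not a standard grid point. So at almost all points of the curve where one $t_i$ is a standard grid point, all three are. At such a point we have a linear identity between three functions $R^*_x$ at infinitely many $\mu_n$, hence a relation. By Proposition \ref{rel}, for large $k$ the curve therefore passes through one of the six original points with $t_1=\lambda_k$, and through no other point with $t_1=\lambda_k$.

Distinct curves share finitely many points, so there are at most six such curves. Thus $\Gamma$ is a curve, the standard points are dense in it, and its fibre over $t_1=\lambda_k$ consists of exactly these six points for large $k$.

Project $\Gamma$ to $(t_1,t_2)$. For large $k$ the fibre has two points over $(\lambda_k,\lambda_{k\pm1})$ and one over $(\lambda_k,\lambda_{k\pm2})$. Let $\cC$ be the union of the components of the image whose generic fibre has two points. It is symmetric of bidegree $(2,2)$. For almost all $x$, standard or not, the relations centred at $x$ and $x+1$ give two points over $z_x$, so $z_x\in\cC$. Finally, $\Gamma$ maps birationally to its image in $(\PP^1)^3$ by Proposition \ref{rel}(b), so the $\sigma_j$ are rational on $E$. \eop

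The curve $E$ has genus one, or is $\PP^1$, or is two copies of $\PP^1$ exchanged by $\iota$. The map $\tau$ has infinite order. It has no periodic point in genus one, and otherwise its periodic points are fixed by $\tau^2$. Call their images under $t$ the \emph{periodic values}. There are at most two of them. When there are two, $E$ is disconnected, and $\tau^2$ multiplies a suitable M\"obius transform of $t$ by $q^{\pm1}$, where $q$ is not a root of unity. We choose the coordinates so that the periodic values are finite.

Let $m(\tau z)$ be the zero of $\sigma_1(z;\cdot)$. This defines $m:E\to\PP^1$, with
\begin{equation}\label{m}
m(z_x)=\beta_x,\qquad m(\iota z_x)=\beta'_x\qquad\text{for almost all }x.
\end{equation}
The dual objects are $E^*,t^*,m^*,\tau^*,\iota^*$ and $z^*_n$. Passing from $U$ to $V$ replaces $m$ by $m\iota$ and $m^*$ by $m^*\iota^*$.

\subsection{The poles}

In this subsection the sequences of poles are restricted to standard indices. Let $\nu_n(p)$ be the multiplicity of $p$ among $\alpha_1,\dots,\alpha_n$.

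\begin{prop}\label{poles}
\begin{itemize}
\item[(a)] If the $\alpha_n$ take infinitely many values, then for large $n$ they are distinct, and $(\alpha_n,\mu_n)=(t,m)(\zeta_n)$ with $\zeta_{n+1}=\tau^{-1}\zeta_n$.
\item[(b)] Otherwise, every value taken infinitely often is periodic.
\item[(c)] If $z$ is periodic, $\nu_n(t(z))-\nu_n(t(\tau z))$ is bounded.
\end{itemize}
\end{prop}
Proof. (a) Call $z$ ordinary if the three values $t(\tau^jz)$, $|j|\le1$, are distinct, the $\sigma_j$ are regular and nonzero at $z$, and $\sigma_0(z;\cdot)$ vanishes neither at $m(z)$ nor at $m(\iota z)$. Almost all points are ordinary, by Proposition \ref{rel}(b). The function $t$ is injective on any string of consecutive ordinary points of an orbit, since a repetition would produce a periodic point or a fold inside the string.

We use the following rule. Let $z$ be ordinary and $\alpha_n=t(\tau^jz)$ with $|j|\le1$. Suppose the other two values are not among $\alpha_1,\dots,\alpha_n$. Then $\sigma_j(z;\mu_n)=0$, and $\alpha_{n+1}$ is one of the other two values. Indeed, the pole of $R_n$ must cancel in \eqref{three}, and $\sigma_j(z;\cdot)$ cannot vanish at $\mu_{n+1}$ as well.

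No $\alpha_n$ lies over an orbit made of ordinary points, for the first one to do so would force $\alpha_{n+1}$ to lie on both sides of it. So the poles lie over finitely many orbits. Using $\iota$ if necessary, we find a ray $r_k=t(\tau^{-k}z)$, $k\geq0$, of ordinary points that contains infinitely many poles.

Take $n$ such that $\alpha_n=r_k$ and no $r_l$ with $l>k$ has occurred before. The rule at $\tau^{-k-1}z$ gives $\mu_n=m(\tau^{-k}z)$ and $\alpha_{n+1}\in\{r_{k+1},r_{k+2}\}$. The argument can thus be repeated with $n+1$. If $\alpha_{n+1}=r_{k+2}$, it gives $\mu_{n+1}=m(\tau^{-k-2}z)$, while the rule at $\tau^{-k-2}z$ makes $\sigma_0$ vanish at $\mu_{n+1}$. This is impossible at an ordinary point, so $\alpha_{n+1}=r_{k+1}$.

(b), (c) At a fixed point of $E$, the orders of the functions $\sigma_j(\cdot\,;\mu_n)$ are bounded for large $n$. Compare pole orders in \eqref{three}. If $\nu_n(t(z))$ is unbounded, so is $\nu_n(t(\tau z))$ or $\nu_n(t(\tau^2z))$. Iterating this, with only finitely many values available, shows that $z$ is periodic. In (c) we may assume $t(\tau z)\neq t(z)$. Then $t$ is unramified and $\tau z=\tau^{-1}z$, so comparing the middle term of \eqref{three} with the other two, at $z$ and at $\tau z$, gives the claim. \eop

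Let $E_\circ$ be the union of the components of $E$ on which $m$ is not constant. By \eqref{m} and Proposition \ref{poles} for $U^T$ and $V^T$, the points $z_x$ with $x$ large lie in $E_\circ$ exactly when $\beta$ takes infinitely many values. The points $\iota z_x$ do so exactly when $\beta'$ does. Hence $E_\circ$ is stable under $\tau$.

\begin{prop}\label{iso}
There is an isomorphism $J:E_\circ\to E^*_\circ$ with $t^*J=m$, $m^*J=t$ and $J\tau=\tau^{*-1}J$.
\end{prop}
Proof. Put $J=(m,m\tau^{-1})$. If $\beta$ takes infinitely many values, $J(z_x)=(\beta_x,\beta_{x-1})$ is the point of $E^*$ given by Proposition \ref{poles}(a) for $U^T$. If $\beta'$ does, $J(\iota z_x)=(\beta'_x,\beta'_{x+1})$ is the image under $\iota^*$ of the point given for $V^T$. In both cases the three identities hold at these points, hence on $E_\circ$ by density. The dual map $(m^*,m^*\tau^{*-1})$ is inverse to $J$. \eop

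\section{Construction of the trio}

\subsection{The cross-ratio identity}

Apply \eqref{pair} to the relation of $U$ centred at $x$ and the relation of $V$ centred at $x+1$. The term of index $x$ is nonzero by Proposition \ref{rel}. By \eqref{rat} and Proposition \ref{curve}, $w_{x+1}/w_x$ is therefore the value at $z_x$ of a rational function on $E$, for almost all $x$. By symmetry its value at $\iota z_x$ is $w_{x-1}/w_x$. After rescaling the columns of $T$ we thus have, for almost all $x$,
\begin{equation}\label{rows}
T_{x,x+j}(s)=w_x\,a_j(z_x;s),
\end{equation}
where the $a_j$ are rational on $E$ and $a_{-j}=a_j\circ\iota$.

The rows $x,x+1$ of $C$ and $D$ are four independent vectors, since by \eqref{GY} a dependence would be a relation of $V$ on $\{x,x+1\}$. They are supported on four columns, so we can solve \eqref{GY} for $G_{nx}$. For standard $n$ and almost all $x$ this gives $G_{nx}=G_n(\lambda_x)$, where
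\begin{equation}\label{Gn}
G_n(t(z))=b_0(z;\mu_n)R'_n(t(z))+b_1(z;\mu_n)R'_n(t(\tau z)).
\end{equation}
Here $b_0,b_1$ are fixed, rational on $E$, and linear in $\mu_n$. The right-hand side is a function of $t$ because at $\iota z_x$ it computes the same number from the rows $x,x-1$.

\begin{prop}\label{bulk}
For large $n$, the rational function $\omega_n=G_n/h_n$ is independent of $n$ up to a constant factor. Consequently \eqref{F} holds for large $n$ and $x$.
\end{prop}
Proof. Let $\varrho=\tau\iota$, an involution with $\varrho z_x=\iota z_{x-1}$ and $t\varrho=t\tau^{-1}$. Fix a large $n$. The two sides of \eqref{F} are the values at $z_x$ of rational functions $f$ and $g$ on $E$, with
\[
\operatorname{div}f=(1-\varrho)\big(m^{-1}(\mu_n)-m^{-1}(\mu_{n-1})\big),\qquad
\operatorname{div}g=(1-\varrho)\big(t^{-1}(\alpha_n)-t^{-1}(\alpha'_{n-1})\big).
\]
By Proposition \ref{iso}, $m^{-1}(\mu_n)$ is the image under $J^{-1}$ of those points among $z^*_n,\iota^*z^*_n$ that lie in $E^*_\circ$.

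Suppose $\alpha$ takes infinitely many values, and let $\zeta=J^{-1}z^*_n$. It contributes $(1-\varrho)(\zeta-\tau\zeta)$ to $\operatorname{div}f$ and $(1-\varrho)(\zeta+\iota\zeta)$ to $\operatorname{div}g$. These are equal because $\varrho\iota\zeta=\tau\zeta$. If $\alpha'$ takes infinitely many values, the contributions of $J^{-1}\iota^*z^*_{n-1}$ cancel in the same way. By Proposition \ref{poles}(b), the divisor of $f/g$ is thus supported on the periodic points.

Put $\delta=\omega_n/\omega_{n-1}$. Equations \eqref{sym} give $f/g=(\delta\circ t)/(\delta\circ t\tau^{-1})$ at the points $z_x$ with $x$ large. Both sides are inverted by $\varrho$, so this holds on all of $E$. Away from the periodic points the divisor of $\delta\circ t$ is therefore $\tau$-invariant, hence zero. If $E$ has at most one periodic value, $\delta$ is constant and we are done. The same is true, by the dual argument, if $E^*$ has at most one.

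Otherwise let $y$ be a M\"obius transform of $t$ with its zero and pole at the periodic values, and define $y^*$ dually. For large $n$ and $x$, the ratio $G_{nx}/Y_{nx}$ equals $y(\lambda_x)^{k(n)}$ and also $y^*(\mu_n)^{k^*(x)}$, up to factors depending on $n$ alone or on $x$ alone. Here $k(n),k^*(x)$ are ordinary integers. The ratios $y(\lambda_{x+2})/y(\lambda_x)$ and $y^*(\mu_{n+2})/y^*(\mu_n)$ depend only on parity and are not roots of unity. Taking mixed differences with step two shows that $k(n+2)-k(n)$ depends only on the parity of $n$.

Suppose this difference is nonzero for one parity. Then along that parity $\omega_n$ has a pole of unbounded order at a periodic value $p$. By \eqref{Gn} and Proposition \ref{poles}(c) for $V$, the pole order of $G_n$ at $p$ exceeds the multiplicity of $p$ among $\alpha'_1,\dots,\alpha'_n$ by a bounded amount at most. By \eqref{rat}, $P_n$ must then vanish at $p$ to an order tending to infinity. In particular $p$ is none of the $\alpha_i,\alpha'_i$ with $i\geq1$ standard. Now
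\[
P_{n+1}\propto S_{nn}(t)P_n+\mathrm{const}\,(t-\alpha_n)(t-\alpha'_{n-1})P_{n-1},
\]
with $S_{nn}\neq0$ and a nonzero constant. So two consecutive $P_n$ vanish to high order at $p$, and by descent so does $P_1$, which is absurd.

Hence $k(n+2)=k(n)$, and dually $k^*(x+2)=k^*(x)$. Comparing the two expressions at $x$ and $x+2$ now shows that $k(n)$ is constant. \eop

By \eqref{m} and its dual, both sides of \eqref{F} are values at $(z_x,z^*_n)$ of rational functions on $E\times E^*$. Both are inverted by $\varrho$ and by its dual. By density, \emph{\eqref{F} is an identity on $E\times E^*$}.

\subsection{Removal of the exceptional indices}

So far finitely many indices have been left out, and they may lie anywhere between $0$ and $N$. We now recover them.

For standard $K\geq1$, the functions $h_0,\dots,h_K$ span the space $\cH_K$ of fractions $p/\prod_{i=1}^{K-1}(t-\alpha'_i)$ with $\deg p\le K$. Let $\cH$ be the union of these spaces. Call a linear form on $\cH$ \emph{local} if it depends on finitely many Laurent coefficients, at points that occur only finitely often among the standard $\alpha'_i$.

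\begin{prop}\label{sep}
A local form $\theta$ that vanishes on $h_n$ for all large $n$ is zero.
\end{prop}
Proof. Suppose $\theta(h_n)=0$ for $n\geq n_0$. The rows of $BU$ are dual to those of $Y$. Row $k$ of $BU$ is a polynomial of degree at most $k$ divided by $\prod_{i\le k+1}(t-\alpha_i)$. Hence
\[
\theta(h)=\sum_x\frac{w_x\,p(\lambda_x)\,h(\lambda_x)}{\prod_{i\le n_0}(\lambda_x-\alpha_i)},\qquad \deg p<n_0 .
\]
By locality there are a polynomial $\pi\neq0$ and an integer $e\geq\deg\pi$ such that, for every $K$, $\theta$ vanishes on $\pi r/\prod_{i=1}^{K-1}(t-\alpha'_i)$ whenever $\deg r\le K-e$. Take $K$ large with $n_0+K-1=2k$, so that $n_0+e\le k\le K-e$. Then $p\pi$ lies in the radical of a form of Definition \ref{normal}, and $p=0$. \eop

Let $\omega$ be one of the $\omega_n$ with $n$ large, and define
\[
(\cQ h)(t(z))=\sum_{j=-1}^1a_j(z;s)\,(\omega h)(t(\tau^jz)),\qquad h\in\cH .
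\]
This is linear in $s$. By \eqref{GY}, \eqref{rows} and Proposition \ref{bulk},
\begin{equation}\label{Qh}
\cQ h_n=\kappa_n(\mu_n-s)R'_n,\qquad\kappa_n\neq0,\qquad n\text{ large}.
\end{equation}
Let $\dd(p)$ be the divisor of degree three formed by $p$ and its two neighbours under $\cC$. By Proposition \ref{poles} for $V$, a value that occurs infinitely often among the standard $\alpha'_i$ has only poles as neighbours. So it belongs to no $\dd(\lambda_x)$.

\medskip\noindent\emph{Step 1: $\cQ$ produces relations.}
The polar coefficients of $\cQ h$ at $\lambda_x$ are local forms, and by \eqref{Qh} they vanish on $h_n$ for large $n$. So $\cQ h$ is regular at every $\lambda_x$. Put $(\cQ h)_x=w_x(\cQ h)(\lambda_x)$.

Fix a large $K$ and regard $h\in\cH_K$ as a binary form of degree $K$. Then $(\cQ h)_x$ depends only on the restriction of $h$ to $\dd(\lambda_x)$. Indeed, for generic $t$ the value $(\cQ h)(t)$ vanishes on the multiples of the cubic form defining $\dd(t)$, and we may let $t$ tend to $\lambda_x$. Thus $\cQ$ is defined on the space $\mathcal B=\bigoplus_p\mathcal B_p$ of sections over the least common multiple of the divisors $\dd(\lambda_x)$.

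We claim that $\cQ\xi$ is a relation for every $\xi\in\mathcal B$. By \eqref{rows}, almost all the summands are lines $\mathcal B_{\lambda_y}$ that $\cQ$ maps to multiples of column $y$ of $T$. Hence for every index $i$ the form
\[
h\mapsto\sum_x(\cQ h)_x(\mu_i)\,U_{ix}
\]
is local. It vanishes on $h_n$ for large $n$ by \eqref{Qh}, so it is zero. For $K$ large enough, $\cH_K$ maps onto the sum of the finitely many remaining $\mathcal B_p$. The claim follows.

\medskip\noindent\emph{Step 2: the whole grid is a path on $\cC$.}
For $\xi\in\mathcal B_p$, the relation $\cQ\xi$ is supported on $\{x:\lambda_x\in\dd(p)\}$, so its support is listed in Proposition \ref{rel}(c). For large $n\le K$, the relation $\cQ h_n$ is a sum of such relations. By \eqref{GY} and \eqref{Qh}, its coordinates in the basis of columns of $T$ are $\kappa_nG_{ny}$, and none of them is zero.

Therefore every support $\{y-1,y,y+1\}$ with $3\le y\le N-3$ occurs for some $\xi$. So does one of $\{1,2,3\}$ and $\{0,2,3\}$, and likewise at the other end.

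Each of these triples is a divisor $\dd(p)$, that is, a path with three vertices in the graph defined by $\cC$. In this graph every vertex has at most two neighbours, and the triples lie in one long component. Two vertices therefore lie in at most two such triples, and in two only if they are adjacent. It follows that exactly one of $\{1,2,3\}$ and $\{0,2,3\}$ occurs. Exchange the first two columns if necessary so that it is the former, and do the same at the other end.

By \eqref{Qh}, the entries $(\cQ h_n)_0$ span a space of dimension two. The relation on $\{0,1\}$ is unique, so the support $\{0,1,2\}$ must occur too. The same holds at the other end. We conclude that
\begin{equation}\label{path}
\dd(\lambda_x)=\lambda_{x-1}+\lambda_x+\lambda_{x+1}\qquad(1\le x\le N-1).
\end{equation}
In particular these $z_x$ are smooth points of $\cC$. Putting $z_0=\tau^{-1}z_1$ and $z_N=\tau z_{N-1}$, we have $z_{x+1}=\tau z_x$ throughout.

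\medskip\noindent\emph{Step 3: a new pencil.}
If $\xi$ vanishes at all grid points, \eqref{path} shows that $\cQ\xi$ is supported in $\{0,N\}$, so it is zero. Hence $\cQ$ is a matrix $\hat T(s)$ acting on grid values. Its columns are relations, and it is tridiagonal by \eqref{path} and Proposition \ref{rel}(c).

By Step 2, the columns $1,\dots,N-1$ have three nonzero entries. The columns $0$ and $N$ are nonzero, since the entries $(\cQ h_n)_0$, and likewise $(\cQ h_n)_N$, span two dimensions. The first three columns are independent and lie in the span of the first three columns of $T$. The same holds for the last three, and the others are multiples of the corresponding columns of $T$. So $\hat T$ is a pencil as in Proposition \ref{crit}.

For $1\le x\le N-1$, the three points \eqref{path} are distinct, so the coefficients of $\cQ$ are regular at $z_x$. The poles of $\hat T$ are then given by \eqref{m}. It remains to find its poles $\beta'_0$ and $\beta_N$. By \eqref{Qh}, the matrix $G$ of the new pencil has entries $h_n(\lambda_x)/\kappa_n$ for large $n\le K$, while $Y_{nx}=w_xh_n(\lambda_x)$. By \eqref{sym}, equation \eqref{F} thus holds for such $n$ and all $x$. At $x=1$ and $x=N$ it determines $\beta'_0$ and $\beta_N$. Since \eqref{F} is an identity on $E\times E^*$, these poles too are given by \eqref{m}.

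\medskip
The dual construction gives a pencil $\hat S$. All the poles of $\hat S$ and $\hat T$ are given by \eqref{m} and its dual, so \eqref{F} holds for all $n$ and $x$. Proposition \ref{crit} now provides $Z$. The reordered matrix is again bispectral, because the four extreme poles can be moved by adding a multiple of an end row of $\hat S$, or an end column of $\hat T$, to its neighbour. With \eqref{path}, this establishes parts 1 and 2 of Theorem \ref{main} in the ultraproduct.

\section{The special functions}

Suppose that $E$ and $E^*$ are connected. By Proposition \ref{iso}, $m$ is constant if and only if $m^*$ is. In that case we move the two constants to infinity. Then $B$ and $D$ are diagonal, and $(L,M)$ is a Leonard pair.

Otherwise $J$ identifies $E$ with $E^*$. Then $t$ and $m$ have degree two, and their involutions $\iota,\iota'$ both conjugate $\tau$ to $\tau^{-1}$. With $\zeta_n=J^{-1}z^*_n$ we have
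\begin{equation}\label{data}
\begin{gathered}
(\lambda_x,\beta_x)=(t,m)(z_x),\qquad(\lambda_x,\beta'_x)=(t,m)(\iota z_x),\qquad(\alpha_n,\mu_n)=(t,m)(\zeta_n),\\
z_{x+1}=\tau z_x,\qquad\zeta_{n+1}=\tau^{-1}\zeta_n .
\end{gathered}
\end{equation}
This case occurs whenever $E$ has genus one. There are then no periodic values, so $\alpha$ and $\alpha'$ take infinitely many values, and $E^*=E^*_\circ\cong E$. The same holds dually.

\begin{prop}\label{ser}
Let $U$ be a complex matrix with pencils as in Proposition \ref{crit}. Suppose that \eqref{data} holds on a connected curve of genus at most one, with $t,m,\tau$ as just described. Then $U$ is given by \eqref{series} up to rescaling, and the bracket is elliptic when the genus is one.
\end{prop}

The proof is a computation, given in Appendix A. The curves and maps that we have constructed have finite degree. By \L o\'s's theorem they exist over $\mathbb C$, together with the exchanges and $Z$, for infinitely many members of our sequence of counterexamples. Those members satisfy all the conclusions of Theorem \ref{main}. This contradiction proves the theorem. \eop

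When a trio is given, the generic case needs no bound on $N$. Embed $\PP^1\times\PP^1$ as a quadric in $\PP^3$. Let $\ell_x$ be the line through $(\lambda_x,\beta_x)$ and $(\lambda_{x-1},\beta'_{x-1})$, and $\ell^*_n$ the line through $(\alpha_n,\mu_n)$ and $(\alpha'_{n-1},\mu_{n-1})$. Equation \eqref{F} says that four points have the same cross-ratio in both coordinates, that is, that $\ell_x$ meets $\ell_n^*$.

\begin{prop}
Let $N\geq3$, and let $BU=UD$ for pencils as in Proposition \ref{crit}. Suppose that $\alpha_n\neq\alpha'_n$ and $\beta_x\neq\beta'_x$ for $0<n,x<N$, and that each family of lines contains three pairwise skew members. Then the two families lie in opposite rulings of a smooth quadric. If this quadric cuts $\PP^1\times\PP^1$ in a smooth curve, $U$ is the elliptic series \eqref{series} up to rescaling.
\end{prop}
Proof. The first claim is the classical description of the lines meeting three skew lines. The curve has genus one. In its group law, the rulings of $\PP^1\times\PP^1$ define involutions $\iota:z\mapsto a-z$ and $\iota':z\mapsto b-z$. Those of the new quadric define $\varrho:z\mapsto c-z$ and $\varrho':z\mapsto c'-z$. Comparing plane sections gives $a+b=c+c'$. The points $z_x=(\lambda_x,\beta_x)$ advance by $\tau=\varrho\iota$, and the points $\zeta_n=(\alpha_n,\mu_n)$ by $\varrho'\iota'=\tau^{-1}$. Proposition \ref{ser} applies. \eop

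\section{Conclusion}

We have shown that for normal families of large size, two three-term GEVPs already imply the structure first met in the Hahn case. The family comes from a Leonard trio, and the trio obeys the relations \eqref{meta}. When the grid curves are irreducible, the only rational solutions beyond those of Leonard's theorem are the series \eqref{series}.

Three matters are left open. The constant $N_0$ is ineffective, and it would be good to know its least value. Normality enters through Propositions \ref{exact} and \ref{sep} and the nonvanishing of entries, and we do not know whether it can be dropped. Finally, when a grid curve is reducible we obtain the trio, the algebra and the grids, but we have not tabulated the corresponding confluent series.

\appendix

\section{Computation of the series}

We prove Proposition \ref{ser}. Choose an additive coordinate $y$ on $E$, or on the complement of the fixed points of $\tau$, in which $\tau$ is $y\mapsto y+1$ and $z_x=x$. Both involutions are reflections. Write $\zeta_n=-n-d$ and $\bar m(y)=m(-y-d)$. In suitable homogeneous coordinates, with differences replaced by determinants, there are $u,v$ such that
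\[
t(y)-t(y')=[y-y'][y+y'+u],\qquad \bar m(y)-\bar m(y')=[y-y'][y+y'+v].
\]
Then \eqref{data} reads
\[
\lambda_x=t(x),\quad\alpha_n=t(-n-d),\quad\mu_n=\bar m(n),\quad\beta_x=\bar m(-x-d),\quad\beta'_x=\bar m(x+u-d).
\]
Consequently $\mu_k-\beta_k=[2k+d][v-d]$ and
\[
\phi_k(\lambda_x)=\frac{[-x,\,x+u]_k}{[1+d+x,\,1+d-x-u]_k},\qquad
\phi^*_k(\mu_n)=\frac{[-n,\,n+v]_k}{[1+d+n,\,1+d-n-v]_k}.
\]
It remains to find the $c_k$ in \eqref{newton}. The auxiliary poles $\beta_0,\alpha_N,\beta_N$ do not affect the terms of that sum. We may thus assume $[d][d+2N]\neq0$, the other cases following by continuity.

The last column of $T$ is a relation $\sigma(\mu_n)U_{nN}+(\mu_n-\beta'_{N-1})U_{n,N-1}=0$. Put
\[
F_k(s)=\sigma(s)+(s-\beta'_{N-1})\,\phi_k(\lambda_{N-1})/\phi_k(\lambda_N).
\]
By \eqref{eps}, $F_0(\mu_0)=0$ and
\begin{equation}\label{crec}
\frac{c_k\phi_k(\lambda_N)F_k(\mu_k)}{[2k+d]}=\frac{c_{k-1}\phi_{k-1}(\lambda_N)F_{k-1}(\beta_{k-1})}{[2k-2+d]}\qquad(1\le k\le N).
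\end{equation}
The ratio
\[
\frac{\phi_k(\lambda_{N-1})}{\phi_k(\lambda_N)}=\kappa\,\frac{[k-N][k+N+d]}{[k+N-1+u][k+d+1-u-N]},\qquad\kappa\neq0,
\]
is invariant under $k\mapsto-k-d$, which exchanges $\mu_k$ and $\beta_k$. Therefore $F_k(\mu_k)$ and $F_k(\beta_k)$ are the values of $\Theta(y)/[y+N-1+u]$ at $y=k$ and $y=-k-d$, where
\[
\Theta(y)=[y+N-1+u]\,\sigma(\bar m(y))+\kappa\,[y-N][y+N+d][y+N-1+u+v-d].
\]
Both terms are products of three brackets whose zeros add up to $1-N-u-v$. We have $\Theta(0)=0$. Also $\Theta(1-N-u)\neq0$, because the $\lambda_x$ are distinct and the poles avoid the spectra. Hence
\[
\Theta(y)=\mathrm{const}\,[y][y+d-e_1][y+d-e_2],\qquad e_1+e_2=2d+1-u-v-N,
\]
where the last two factors may be absent in the trigonometric and rational cases.

Moreover $\Theta(k)\neq0$ for $1\le k\le N$. Otherwise \eqref{crec} would make $1-k-d$ a second zero of $\Theta(y)/[y]$, distinct from $k$ since $[2k+d-1]\neq0$. Adding the two zeros would give $[u+v+N-d]=0$, that is, $\mu_1=\beta'_{N-1}$. Thus \eqref{crec} yields
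\[
\frac{c_k}{c_{k-1}}=\frac{[2k+d]}{[2k-2+d]}\,
\frac{[k-1+d][k+d+N][k-1+e_1][k-1+e_2]}{[k][k-1-N][k+d-e_1][k+d-e_2]} .
\]
With $c_0=1$, this is \eqref{series}. \eop

\section{Generic normality and small sizes}

For generic parameters, \eqref{series} satisfies a three-term GEVP in $n$ \cite{SZ}, and by its symmetry one in $x$. It is a bispectral matrix.

\begin{prop}
For generic parameters the matrix \eqref{series} is normal. For $N=3,4,5$ there are normal bispectral matrices, arbitrarily close to it, that are not of the form \eqref{series}.
\end{prop}
Proof. By \eqref{newton}, each entry of $U$ is a nontrivial combination of the $c_k$, with coefficients independent of $e_1$. Each entry of $V$ is such a combination of the $1/c_k$. These are linearly independent functions of $e_1$, so no entry vanishes identically.

At $n=N$ the series is summed by the Frenkel--Turaev formula \cite{FT}:
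\[
U_{Nx}=\frac{[1+d,\;1+d-e_1-e_2,\;1+d-e_1-v-N,\;1+d-e_2-v-N]_x}{[1+d-e_1,\;1+d-e_2,\;1+d-v-N,\;u-d]_x}.
\]
By \eqref{last}, $w_x/w_0$ therefore contains the factor $[1+d-e_1]_x$. At $e_1=1+d+k$ the weight is supported on exactly $k+1$ points, and each Gram determinant in degree $k$ reduces to a single nonzero term. The dual argument is the same, so generic normality follows.

Now regard \eqref{gevp} as $2(N+1)^2$ equations for the two spectra, the $N^2$ free entries of $U$, and the $4(3N+1)$ entries of $A,B,C,D$. Near a normal solution, Proposition \ref{rel} shows that each pencil is determined by $U$ and the spectra up to $N+3$ parameters. Removing these and the six M\"obius parameters leaves a family of dimension at least $8N-N^2-8$. This is $7,8,7$ for $N=3,4,5$. The series \eqref{series} has only six parameters: the modulus, $\eta,u,v,d$ and $e_1$. Since normality is an open condition, the claim follows. \eop

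\end{document}
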